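\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\by}[1]{\overset{\text{(#1)}}{\Longrightarrow}}
\DeclareMathOperator{\sgn}{sgn}

\title{On reconstructing a reducible $n$-ary quasigroup\\ from its shell: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
(1) Krotov, Potapov, and Sokolova proved that, for $n\geq 4$, two permutably
reducible $n$-ary quasigroups that agree on all tuples containing a zero are
equal. We replace their seven cases for $n=4$, and their reduction from larger
$n$, by one short argument valid for all $n\geq4$ and all orders.
(2) As a supplement, we give a short proof of their result that irreducible
$n$-ary quasigroups of order $k$ exist for all $n\geq 3$ and $k\geq 4$.
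\end{abstract}

\section{Introduction}

Let $\Sigma$ be a nonempty set, finite or infinite. A map $f:\Sigma^n\to\Sigma$
is an \emph{$n$-quasigroup} of \emph{order} $|\Sigma|$ if the equation
$x_0=f(x_1,\ldots,x_n)$ is uniquely solvable for each of its $n+1$ variables,
whatever values the others take \cite{Bel}. We call $f$ \emph{reducible}
(short for \emph{permutably reducible}) if, after some reordering of its
arguments, it has the form
\begin{equation}\label{e:red}
h\bigl(g(x_1,\ldots,x_m),x_{m+1},\ldots,x_n\bigr),\qquad 2\leq m\leq n-1,
\end{equation}
with quasigroups $g$ and $h$.

The elements of $I=\{0,1,\ldots,n\}$ are called \emph{positions}, and those of
$\Sigma^I$ are called \emph{words}. We write $x_A$ for the restriction of a word
$x$ to $A\subseteq I$. The \emph{graph} of $f$ is the set of words with
$x_0=f(x_1,\ldots,x_n)$.

In Section~\ref{s:rec} we prove the main theorem of Krotov, Potapov, and Sokolova
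\cite[Theorem~1]{KPS}: for $n\geq4$, a reducible $n$-quasigroup is determined by
its values on the \emph{shell}, the set of tuples containing a zero.
The original proof first expresses a reducible quasigroup through its retracts
and deduces a ternary special case. It then goes through seven pairs of
decompositions for $n=4$, and finally reduces $n>4$ to $n=4$ by a choice of four
variables. Later papers quote the theorem \cite{KP4,KP}, and we know of no other
proof.

Our argument treats the value $x_0$ like the other variables. A decomposition
then divides the $n+1$ positions into two parts, and two decompositions divide
them into four. If $n+1\geq5$, two positions fall together, and this is enough to
compare the two quasigroups directly. No new decomposition has to be constructed.

Some ingredients are borrowed. The symmetric form of a decomposition
(Lemma~\ref{l:split}) is in Krotov \cite{Kro}. The idea of moving a tuple into
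the shell without changing the value of the inner operation underlies
\cite[Lemma~1]{KPS}. Looking at the four intersections of two bipartitions is
standard in decomposition theory, see Cunningham and Edmonds \cite{CE}; for the
decomposition theory of $n$-quasigroups, see Cheremushkin \cite{Cher}.
Section~\ref{s:rec} assumes no result from these works.

In Section~\ref{s:irr} we turn to the existence of irreducible $n$-quasigroups
\cite[Theorem~2]{KPS}, whose earlier history is described in \cite{KPS}. There,
the case $n=3$ rests on four examples whose verification is omitted. We keep the
switching construction of \cite{KPS} and check it for all $n\geq3$ at once. For
finite orders we use signs of permutations, a familiar tool for switchings in
Latin squares \cite{Wan}.

The lower bounds in \cite{KPS} on the number of $n$-quasigroups do not depend on
the reconstruction theorem and are not treated here; see \cite{PK} for an
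improvement.

\section{On reconstructing reducible $n$-quasigroups}\label{s:rec}

Fix $o_1,\ldots,o_n\in\Sigma$. A word, or a part of a word, \emph{has a zero} if
it carries $o_i$ in position $i$ for some $i\geq1$. Position $0$ never counts.
The definition of a quasigroup allows the following operation on a word of its
graph: put any letter in one position, and then \emph{adjust} any other chosen
position so that the word is in the graph again.

Lemma~\ref{l:split} rewrites reducibility in terms of the graph, and
Lemma~\ref{l:five} is the pigeonhole step.

\begin{lemma}\label{l:split}
Let $M$ be the graph of a reducible $n$-quasigroup. There are a partition of $I$
into sets $A$, $A'$ of size at least $2$ and quasigroups $\varphi$, $\psi$ such
that
\begin{equation}\label{e:split}
x\in M\iff \varphi(x_A)=\psi(x_{A'}).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{e:red}, take $A=\{1,\ldots,m\}$ and $\varphi=g$, and let $\psi$ solve
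the equation $x_0=h(z,x_{m+1},\ldots,x_n)$ for $z$.
\end{proof}

We call such a partition a \emph{split}. Condition \eqref{e:split} is symmetric
in the two parts, so either of them may be named $A$.

\begin{lemma}\label{l:five}
Let $n\geq4$, and let $\{A,A'\}$ and $\{B,B'\}$ be partitions of $I$ into parts of
size at least $2$. The parts of each can be named so that $|A\cap B|\geq2$ and
$A'\cap B'\neq\varnothing$.
\end{lemma}

\begin{proof}
Since $|I|\geq5$, one of the four intersections, say $A\cap B$, has at least two
elements. If $A'\cap B'$ is empty, then $A'\cap B=A'$ and $A\cap B'=B'$, and it
suffices to exchange the names $A$ and $A'$.
\end{proof}

\begin{theorem}[{\cite[Theorem~1]{KPS}}]\label{t:main}
Let $n\geq4$, and let $q,f:\Sigma^n\to\Sigma$ be reducible $n$-quasigroups.
Suppose that $q(x_1,\ldots,x_n)=f(x_1,\ldots,x_n)$ whenever $x_i=o_i$ for some
$i\in\{1,\ldots,n\}$. Then $q=f$.
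\end{theorem}

\begin{proof}
Let $M$ and $N$ be the graphs of $q$ and $f$. By hypothesis, a word that has a
zero lies in both or in neither.

\smallskip
(*) \emph{Choosing positions.} Take splits $\{A,A'\}$ of $q$ and $\{B,B'\}$ of
$f$, named as in Lemma~\ref{l:five}. Choose
\[
i>j \text{ in } A\cap B,\qquad t=\min(A'\cap B'),\qquad
r\in A'\setminus\{t\},\qquad s\in B'\setminus\{t\}.
\]
We allow $r=s$. However, $r=s=0$ is impossible, because $0\in A'\cap B'$ would
give $t=0$. Exchanging the roles of $q$ and $f$ if necessary, we assume $r\neq0$.

Write words as $(u,v)$, where $u$ occupies the positions $i,j$ and $v$ occupies
the rest, including $r,s,t$. Let $(u,w)\in M$. It is enough to prove that
$(u,w)\in N$.

\smallskip
(**) \emph{Three rules.} Putting $o_i$ in position $i$ and adjusting position
$j$, we get a word $(u',w)\in M$. Every word $(u',v)$ has a zero, so we can define
\[
W=\{v:(u',v)\in M\}=\{v:(u',v)\in N\}.
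\]
Note that $w\in W$. For $v\in W$, let $\alpha(v)$ be the statement $(u,v)\in M$,
and let $\beta(v)$ be the statement $(u,v)\in N$. For all $v,v'\in W$:
\begin{itemize}
\item[(a)] if $v$ and $v'$ agree outside $\{r,t\}$, then
  $\alpha(v)\Leftrightarrow\alpha(v')$;
\item[(b)] if $v$ and $v'$ agree outside $\{s,t\}$, then
  $\beta(v)\Leftrightarrow\beta(v')$;
\item[(c)] if $v$ has a zero, then $\alpha(v)\Leftrightarrow\beta(v)$.
\end{itemize}
Indeed, $(u',v)\in M$ and $i,j\in A$, so by \eqref{e:split} the statement
$\alpha(v)$ is equivalent to
\[
\varphi\bigl((u,v)_A\bigr)=\varphi\bigl((u',v)_A\bigr).
\]
This equation does not involve the positions $r,t\in A'$, which proves (a).
The same argument for $N$ and $\{B,B'\}$ proves (b), and (c) is the hypothesis.

\smallskip
(***) \emph{Going around a square.} Let $y\in W$ be obtained from $w$ by putting
a zero in position $\max(s,t)$ and adjusting position $\min(s,t)$. Let
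$w^*,y^*\in W$ be obtained from $w,y$, respectively, by putting $o_r$ in position
$r$ and adjusting position $t$. Each of $y$, $w^*$, $y^*$ has a zero. Since $w$
and $y$ agree outside $\{s,t\}$, so do $w^*$ and $y^*$. Therefore
\[
\alpha(w)\by{a}\alpha(w^*)\by{c}\beta(w^*)\by{b}\beta(y^*)
\by{c}\alpha(y^*)\by{a}\alpha(y)\by{c}\beta(y)\by{b}\beta(w).
\]
As $\alpha(w)$ holds, we conclude that $(u,w)\in N$.
\end{proof}

\begin{remark}
The condition $n\geq4$ enters only through Lemma~\ref{l:five}. For $n=3$, the
four intersections can all be singletons. This happens for $(x_1x_2)x_3$ and
$x_1(x_2x_3)$ in a nonassociative loop, the counterexample given in \cite{KPS}.
\end{remark}

\section{Irreducible $n$-quasigroups}\label{s:irr}

This section is independent of Theorem~\ref{t:main}. It uses
Lemma~\ref{l:split} and M.~Hall's theorem \cite{Hall}: for finite $k$, every
Latin rectangle with $k$ columns and $k$ symbols can be completed to a Latin
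square by adding rows.

\begin{theorem}[{\cite[Theorem~2]{KPS}}]
Irreducible $n$-quasigroups exist for every arity $n\geq3$ and every finite or
infinite order $k\geq4$.
\end{theorem}

\begin{proof}
(*) \emph{Finite order.} By Hall's theorem, there is a binary quasigroup $*$ on
$\{0,\ldots,k-1\}$ whose table begins with the rows $(0,1,2,\ldots,k-1)$ and
$(1,0,3,\ldots,k-1,2)$. The reducible $n$-quasigroup
$q=(\cdots(x_1*x_2)*\cdots)*x_n$ is addition modulo $2$ on $\{0,1\}^n$.
Define $f$ by exchanging the values $0$ and $1$ of $q$ on $\{0,1\}^n$. On each
axis-parallel line this either swaps two values or does nothing, so $f$ is an
$n$-quasigroup.

Suppose that $f$ is reducible, and take splits $\{A,A'\}$ of $q$ and $\{B,B'\}$
of $f$. There are disjoint pairs of positions $\{a,b\}$ and $\{c,d\}$, each
separated by both splits. Indeed, if all four intersections are nonempty, take
$a\in A\cap B$, $b\in A'\cap B'$, $c\in A\cap B'$, $d\in A'\cap B$. If, say,
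$A\cap B'=\varnothing$, take distinct $a,c\in A$ and distinct $b,d\in B'$.

Put $x_c=\gamma$, $x_d=\delta$, and put $0$ in all positions other than
$a,b,c,d$. The graph of $q$ then defines a permutation
$\pi_{\gamma\delta}:x_a\mapsto x_b$. By \eqref{e:split}, it is a composition of
two permutations, one depending only on $\gamma$ and the other only on $\delta$.
Hence
\[
\sgn\pi_{00}\cdot\sgn\pi_{02}\cdot\sgn\pi_{20}\cdot\sgn\pi_{22}=1,
\]
and the same identity holds for $f$. But the two graphs differ only inside
$\{0,1\}^I$. Passing from $q$ to $f$ preserves $\pi_{02}$, $\pi_{20}$, $\pi_{22}$
and multiplies $\pi_{00}$ by the transposition $(0\,1)$, a contradiction.

\smallskip
(**) \emph{Infinite order.} Let $\Sigma$ be the direct sum of $k$ copies of
$\mathbb Z_2$, and let $0,e,z$ be distinct elements of it. Define $f$ as
$x_1+\cdots+x_n+e$ on $\{0,e\}^n$ and as $x_1+\cdots+x_n$ elsewhere. As above,
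$f$ is an $n$-quasigroup. It is symmetric, so if it is reducible, it has the form
\eqref{e:red} without reordering. Then the equality
$f(0,\ldots,0,z)=z=f(z,z,0,\ldots,0,z)$ gives $g(0,\ldots,0)=g(z,z,0,\ldots,0)$.
Consequently $e=f(0,\ldots,0)=f(z,z,0,\ldots,0)=0$, a contradiction.
\end{proof}

\end{document}
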